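# Steiner systems of girth log log n / log log log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every admissible $n\ge\exp((Cg)^{(r-1)g})$, where $C=C(q,r)$, there is an $(n,q,r)$-Steiner system of girth greater than $g$. In particular, for every large admissible $n$ there are $n^{(1/6-o(1))n^2}$ Steiner triple systems of girth greater than $\log\log n/\log\log\log n$. We also show that this count fails when the girth is multiplied by a large constant.

## 1. Introduction

Fix $q>r\ge2$, and put $d=q-r$ and $Q=\binom qr$. Elements of $[n]$ are *points*, $r$-subsets are *edges*, and $q$-subsets are *blocks*. A *packing* is a family of blocks no two of which share an edge. An *$(n,q,r)$-Steiner system* is a packing that covers every edge. An $r$-graph is *divisible* if, for $0\le i<r$, each $i$-set lies in a multiple of $\binom{q-i}{r-i}$ of its edges. We call $n$ *admissible* if the complete $r$-graph on $[n]$ is divisible.

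The *girth* of a family of blocks is the least $k\ge2$ such that some $k$ of them span at most $dk+r$ points. For triple systems, the girth in [13] counts points and equals ours plus 2.

**Previous results.** After approximate results in [2, 9], Kwan, Sah, Sawhney and Simkin [13] proved Erdős's conjecture that Steiner triple systems of girth greater than any fixed $g$ exist for all large admissible $n$. Delcourt and Postle [6] extended this to all $q>r\ge2$. Neither theorem states a rate.

The authors of [13] ask for the optimal dependence between girth and order. They remark that their proof seems to give girth $(\log\log n)^c$ for some unspecified $c>0$, and that $\log\log n$ seems to be a hard barrier for their approach. Later work on minimum degree conditions [4, 7], spread distributions [15] and enumeration [12] concerns fixed girth. The best upper bound I know for triple systems is $O(\log n/\log\log n)$, due to Lefmann, Phelps and Rödl [14].

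**New results.** Put $L(n)=\log\log n/\log\log\log n$.

**Theorem 1.** For all $q>r\ge2$ there is $C$ such that, for every $g\ge2$ and every admissible
$$n\ge\exp\big((Cg)^{(r-1)g}\big),$$
there is an $(n,q,r)$-Steiner system of girth greater than $g$. The number of such systems is $n^{(d-o(1))\binom nr/Q}$ as $n\to\infty$, uniformly in $g$. In particular, for every large admissible $n$ there is a system of girth greater than $L(n)/(r-1)$.

**Theorem 2.** There are absolute constants $C,c>0$ such that, for large $n$, at most $n^{(1/6-c)n^2}$ Steiner triple systems on $[n]$ have girth greater than $CL(n)$.

Theorem 1 strengthens the main theorems of both [13] and [6]. Together, the two theorems show that the largest girth at which there are still $n^{(1/6-o(1))n^2}$ Steiner triple systems is $\Theta(L(n))$. So our girth is optimal, up to a constant factor, among constructions that produce this many systems, as those in [13] and here do. We do not determine the maximum girth of an individual system.

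**Method and credit.** The scheme of a reserve, an absorber and girth boosters comes from [5, 6, 13], and we quote the absorber theorem of [5]. Our moment lemma adapts arguments in [2, 13]. Two ingredients allow the girth to grow. First, we obtain small boosters by the pigeonhole principle. Second, our greedy process deletes blocks at an exactly prescribed rate, so only upper bounds on configuration counts are needed. This is a form of the equalising coin flips of the semi-random method [16]. The proof of Theorem 2 combines hypergraph containers with collision counting in the spirit of [3, 14].

## 2. Circuits and boosters

In Sections 2–4, implied constants depend only on $q$ and $r$. It suffices to prove Theorem 1 when $n$ is large and $g$ is the largest integer with
$$(C_0g)^{(r-1)g}\le\log n. \tag{1}$$
Here $C_0=2C_1K$, where $K=30\,d!$ and $C_1\ge1$ is the constant in (C3) below. Thus $g\to\infty$ and $g\le\log\log n$. The last assertion of Theorem 1 follows because $\lceil L(n)/(r-1)\rceil$ satisfies (1) for large $n$.

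Write $x\lesssim y$ if $x\le y\exp((\log\log n)^{O(1)})$. A product of $O(g)$ factors that are uniformly $\lesssim1$ is again $\lesssim1$. An event is *very likely* if it has probability $1-n^{-\omega(1)}$. Union bounds over polynomially many such events are left implicit.

For a family $F$ of blocks, let $V(F)$ be its set of points and $\partial F$ its set of edges. Put $\delta(F)=|V(F)|-d|F|$, so a single block has $\delta=r$.

A *circuit* is a family $F$ with $3\le|F|\le g$ and $\delta(F)\le r$, such that $\delta(J)\ge r+1$ for all $J\subsetneq F$ with $|J|\ge2$. Every circuit is a packing, and a packing with no circuit has girth greater than $g$. Circuits have the following properties.

- **(C1)** If $\emptyset\ne J\subseteq F$, then $\delta(F)-\delta(J)\le0$. If $2\le|J|<|F|$, then $\delta(F)-\delta(J)\le-1$.
- **(C2)** Each $T\in F$ has at least $r+1$ points in $V(F-T)$.
- **(C3)** A block lies in at most $(C_1g^{r-1}n^d)^{k-1}$ circuits of size $k$.

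Property (C1) is immediate, and (C2) is its case $J=F-T$. For (C3), choose a set of $d(k-1)$ further points containing the rest of $V(F)$, and then the other blocks. The number of choices is at most
$$\binom n{d(k-1)}\binom{(qk)^q}{k-1}\le(C_1k^{r-1}n^d)^{k-1}.$$

**Lemma 3 (boosters).** There are $b=g^{O(g)}$ and packings $B_0,B_1$ on $[b]$ such that $\partial B_1$ is the disjoint union of $\partial B_0$ and $\binom{[q]}r$, and the following holds. If $i\in\{0,1\}$, $P\subseteq B_i$ and $|P|\le2g$, then
$$|V(P)\setminus[q]|\ge d|P|,\qquad\text{and}\qquad\delta(P)\ge r+1\ \text{ when }|P|\ge2.$$

*Proof.* Let $b=g^{C'g}$ for a large integer constant $C'$. Put
$$\gamma=\frac1{4Q},\qquad\rho=b^{-d-\gamma},\qquad N=\Big\lfloor\tfrac12\rho\tbinom bq\Big\rfloor=\Theta(b^{r-\gamma}).$$
A block $S\subseteq[b]$ is *bad* for a family $B$ if some $P\subseteq B$ with $|P|\le2g$ has $|V(P)\setminus S|<d|P|$. Call $B$ *good* if it has $N$ blocks and girth greater than $2g+1$, and at most $b^{q-1/2}$ blocks are bad for it.

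Select each block of $[b]$ independently with probability $\rho$. The expected number of selected subfamilies with $2\le k\le2g+1$ blocks and $\delta\le r$ is at most
$$\sum_k g^{O(g)}b^{dk+r}\rho^k\le g^{O(g)}b^{r-2\gamma}=o(N).$$
The expected number of bad blocks is at most
$$b^q\sum_{1\le k\le2g}g^{O(g)}b^{dk-1}\rho^k=o(b^{q-1/2}).$$
After deleting a block from each of the dense subfamilies, we see that with probability at least $1/2$ the selection contains a good family. Hence there are at least $\rho^{-N}/2$ good families.

There are at most $\binom{b^r}{QN}\le O(b^{1/4})^N$ possibilities for $\partial B$. So at least $\Omega(b^{-1/4}/\rho)^N$ good families have the same edge set. Let $B_1$ be one of them.

At most $(eb^{q-1/2}/N)^N=O(b^{-1/2}/\rho)^N$ families of size $N$ consist only of blocks that are bad for $B_1$. Therefore some good $B$ with $\partial B=\partial B_1$ contains a block $S$ that is not bad for $B_1$. Relabel so that $S=[q]$, and put $B_0=B-S$. The first inequality for nonempty $P\subseteq B_0$ follows from $\delta(P+S)\ge r+1$. The other assertions hold by construction. ∎

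## 3. The absorber and two counting lemmas

Let $\Delta(X)$ be the maximum number of edges of an $r$-graph $X$ that contain a given $(r-1)$-set. We use the Refined Omni-Absorber Theorem for a complete host graph.

**Theorem 4 (Delcourt and Postle [5, Theorem 1.7]).** There is $C=C(q,r)$ such that the following holds. For every $r$-graph $X$ on $[n]$ with $\Delta(X)\le n/C$, there are an $r$-graph $A$ on $[n]$, edge-disjoint from $X$, and a family $\mathcal H$ of blocks with $\partial\mathcal H\subseteq X\cup A$, such that:

- $\Delta(A)\le C\max\{\Delta(X),n^{1-1/r}\log n\}$;
- every edge lies in at most $C$ members of $\mathcal H$, and every member has at most one edge in $X$;
- for every divisible $X'\subseteq X$, some packing contained in $\mathcal H$ has edge set $X'\cup A$.

Fix any constant $0<\beta\le1/(20Q)$, and put $\alpha=\beta/(4Q)$. Form $X$ by keeping each edge independently with probability $n^{-\alpha}$. For $e\notin X$, let $\mathcal R(e)$ be the set of blocks containing $e$ whose other edges all lie in $X$. Extending $e$ one point at a time and applying Chernoff's bound, we can fix $X$ so that
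$$\Delta(X)\le2n^{1-\alpha},\qquad|\mathcal R(e)|=\Omega(n^{d-(Q-1)\alpha})\quad\text{for all }e\notin X.$$
Fix $A$ and $\mathcal H$ from Theorem 4, and put $Y=X\cup A$. Then $\Delta(Y)=O(n^{1-\alpha})$. The number of members of $\mathcal H$ containing a given $j$-set is therefore
$$O(n^{r-j-\alpha})\ \text{ if }j<r,\qquad O(1)\ \text{ if }j\ge r. \tag{2}$$

Call a block *proper* if it has at most one edge in $A$. A proper block meets each $S\in\mathcal H$ in at most $r$ points, because any $r+1$ points of $S$ contain at least $r\ge2$ edges of $A$.

### Items and witnesses

The construction will choose *items* of three kinds. Each item has a weight and *supplies* certain families of blocks.

- A *placement* at $S\in\mathcal H$ is an injection $\phi:[b]\to[n]$ that maps $[q]$ increasingly onto $S$. It has weight $2n^{q-b}$. It supplies each subfamily of $\phi(B_0)$ and each subfamily of $\phi(B_1)$.
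- Each block $T$ has a *main item*, of weight $Kn^{-d}$, which supplies $\{T\}$.
- Each block $T$ has a *cover item*, of weight $n^{-d-2Q\alpha}$, which supplies $\{T\}$.

The weight $w(Z)$ of a set $Z$ of items is the product of their weights. A *witness* for a family $P$ is a partition of $P$ into nonempty parts, together with distinct items supplying the parts. Its weight is that of its set of items. It is *plain* if it uses only main items.

**Lemma 5.**

(a) If $|P|\le2g$, the witnesses for $P$ have total weight $\lesssim n^{-d|P|}$.

(b) Fix a block $T$, and consider all witnesses for $F-T$, over all circuits $F\ni T$. The plain ones have total weight at most $\lambda:=g(C_1Kg^{r-1})^g$. Those using a cover item have total weight $\lesssim n^{-2Q\alpha}$. If $T$ is proper, those using a placement have total weight $\lesssim n^{-\alpha}$.

*Proof.* (a) There are $\lesssim1$ partitions. Consider a part $P'$ with $v$ points, and a block $S\in\mathcal H$ containing exactly $j$ of them. The placements at $S$ that supply $P'$ have total weight $\lesssim n^{j-v}$. If there are any, Lemma 3 gives $v\ge d|P'|+j$ and $v\ge d|P'|+r$, and the second inequality is strict when $|P'|\ge2$. Summing over $S$ with (2) gives $\lesssim n^{-d|P'|}$. Main and cover items satisfy the same bound. Multiplying over the parts proves (a).

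(b) The first two statements follow from (C3) and the preceding calculation. For the third, that calculation gains a factor $n^{-\alpha}$ unless $j>r$, or $j=r$ and $|P'|=1$.

In both exceptional cases, $V(F)$ contains an edge of $Y$ that is not contained in $T$. In the first case this is because $T$ is proper, and in the second it is because $F$ is a packing. There are $\lesssim n^{d(k-1)-\alpha}$ such circuits of size $k$. Indeed, we may choose last a point of this edge outside $T$, and it has $\lesssim\Delta(Y)$ possibilities. Now apply (a). ∎

Put $s=\lceil\log^2n\rceil$ and $h=3gs$. A random set $\mathcal I$ of items is *spread* if $\Pr[Z\subseteq\mathcal I]\le w(Z)$ whenever $|Z|\le h$. A witness is *present* if all its items lie in $\mathcal I$.

A *pattern* $(W,P,\omega)$ consists of a set $W$ of at most $2qg$ points, a family $P$ of at most $2g$ blocks inside $W$, and a witness $\omega$ for $P$. Its weight and presence are those of $\omega$. Given a root set $U$ of at most $2q$ points, define
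$$\operatorname{ex}(H)=|W\setminus(U\cup V(H))|-d|P\setminus H|\qquad(H\subseteq P).$$

**Lemma 6.** Fix $U$ and a multiset of patterns with multiplicities $\lesssim1$ and total weight $\mu$. Suppose that each pattern has $\operatorname{ex}(\emptyset)\le c$, and $\operatorname{ex}(H)\le c-1$ for all $H\ne\emptyset$.

(a) If $\mathcal I$ is spread, then very likely at most $2\mu+n^{c-1+o(1)}$ patterns are present. Patterns with $\operatorname{ex}(\emptyset)\le c-1$ contribute $\lesssim n^{c-1}$ to $\mu$.

(b) Suppose that each pattern also has a marked block $T\subseteq W$ with $|T\cap U|<r$. Let $\mathcal A$ be a random family of blocks such that
$$\Pr[Z\subseteq\mathcal I,\ \mathcal F\subseteq\mathcal A]\le w(Z)a^{|\mathcal F|}$$
whenever $\mathcal F$ is a packing and $|Z|+|\mathcal F|\le h$. Then very likely at most $2a\mu+n^{c-1+o(1)}$ present patterns have their marked block in $\mathcal A$.

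*Proof.* For fixed $H$, there are $\lesssim n^u$ pairs $(W,P)$ with $u$ points outside $U\cup V(H)$. By Lemma 5(a), the witnesses for $P\setminus H$ have total weight $\lesssim n^{-d|P\setminus H|}$. Taking $H=\emptyset$ proves the last sentence of (a).

Let $N$ be the count in (b), and expand $\mathbb EN^s$ over sequences of $s$ patterns. Call a term of such a sequence *fresh* if it shares no item, and no point outside $U$, with earlier terms. The marked blocks of the fresh terms are distinct and form a packing. So the probability that all $s$ terms are counted is at most a product in which each term contributes the weight of its new items, multiplied by $a$ if it is fresh.

Fix the earlier terms and sum the contribution of the next one. There are three cases.

- Fresh terms contribute at most $a\mu$.
- Terms that share no item, but share a point outside $U$, contribute $\lesssim n^{c-1}$, since that point has $\lesssim1$ possibilities.
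- For terms that share an item, there are $\lesssim1$ choices for the old items used and the parts they supply. The union $H$ of these parts is nonempty. By the first paragraph, these terms contribute $\lesssim n^{c-1}$.

Hence $\mathbb EN^s\le(a\mu+n^{c-1+o(1)})^s$. Markov's inequality gives (b), with failure probability at most $2^{-s}$. The proof of (a) is the same, with $a=1$ and no marked blocks. ∎

In each application, a pattern arises from one or two circuits inside $W$ with some distinguished blocks. The multiplicity condition then holds automatically.

## 4. Proof of Theorem 1

Let $\mathcal I$ be the set of items chosen so far. We maintain the invariant that **no circuit has a present witness**.

A block $T$ is *forbidden* if $F-T$ has a present witness for some circuit $F\ni T$. Adding the main or cover item of a block that is not forbidden preserves the invariant. If any stage aborts, no further item is ever chosen.

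### 4.1. Placing the boosters

Process the blocks $S\in\mathcal H$ in any order. Let $Y'$ be the union of $Y$ and the edge sets $\phi(\partial B_0)$ of the placements already chosen. A placement $\phi$ at $S$ is *clean* if $\phi(\partial B_0)\cap Y'=\emptyset$. It is *valid* if it is clean and preserves the invariant.

Abort if fewer than $n^{b-q}/2$ placements at $S$ are valid. Otherwise choose a valid placement $\phi_S$ uniformly at random. This rule makes $\mathcal I$ spread. Every block supplied by a clean placement is proper, since it meets $S$ in at most $r$ points and its edges not inside $S$ avoid $Y$.

Fix an $(r-1)$-set $f$. Given the past, the image of $\phi_S$ contains $f$ with probability $\lesssim n^{-(r-1-|S\cap f|)}$. By (2), these bounds sum to $\lesssim n^{1-\alpha}$. By stochastic domination and Chernoff's bound, very likely
$$\Delta(Y')\lesssim n^{1-\alpha} \tag{3}$$
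throughout. Each edge of $\partial B_0$ has a point outside $[q]$. So when (3) holds, $(1-o(1))n^{b-q}$ placements at $S$ are clean.

Next, fix a root set $U$. Suppose that $F$ is a circuit, that $\emptyset\ne P_0\subsetneq F$ has $u$ points outside $U$, and that
$$V(F\setminus P_0)\text{ meets }V(P_0)\setminus U. \tag{4}$$
A pattern $(V(F),F\setminus P_0,\omega)$ then satisfies
$$\operatorname{ex}(H)\le\delta(F)-\delta(P_0\cup H)+|V(P_0)\setminus(U\cup V(H))|. \tag{5}$$
This is at most $u$. It is at most $u-1$ unless $|P_0|=1$ and $H=\emptyset$: use (C1) if $P_0\cup H\ne F$, and (4) otherwise. Lemmas 5(b) and 6(a) now give the following.

> **(∗)** Let $\mathfrak P$ be a fixed collection of families of proper blocks, each with $u$ points outside $U$. Very likely, at most $n^{-\alpha+o(1)}|\mathfrak P|+n^{u-1+o(1)}$ members $P_0$ extend to a circuit $F$ that satisfies (4) and for which $F\setminus P_0$ has a present witness during this stage.

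If a clean placement at $S$ is not valid, it supplies a nonempty part $P_0$ of a circuit $F$ such that $F\setminus P_0$ has a present witness. By Lemma 3, $P_0\ne F$.

We claim that (4) holds with $U=S$. Otherwise $|V(P_0)\setminus S|\ge d|P_0|$ gives $\delta(F\setminus P_0)\le\delta(F)\le r$. Thus $F\setminus P_0$ is a single block, and by (C2) it has $r+1$ points in $S$. This is impossible, because it comes from an earlier placement and is proper.

For each $u\le qg$, apply (∗) to all families of at most $g$ proper blocks with $u$ points outside $S$. There are $\lesssim n^u$ such families, and each is supplied by $\lesssim n^{b-q-u}$ placements at $S$. So only $o(n^{b-q})$ clean placements are not valid, and very likely the stage does not abort.

Finally, apply (∗) with $U$ an edge $e$ and $P_0$ a single block containing $e$. Here (4) follows from (C2). Very likely, at the end of the stage:

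- every edge lies in $o(n^d)$ proper forbidden blocks;
- for every $e\notin Y$, at most half of the blocks of $\mathcal R(e)$ are forbidden.

We abort unless these two statements and (3) hold.

### 4.2. Regularising the remaining blocks

This is the boosting argument of [10]. Let $G$ be the complement of $Y'$, and let $\mathcal T_0$ be the set of non-forbidden blocks with all edges in $G$. Put $D=\frac12\binom{n-r}d$, so that $10/D\le Kn^{-d}$.

Let $e\in G$ and $f\subseteq e$. By the final estimates of Section 4.1, a random block whose intersection with $e$ is $f$ lies in $\mathcal T_0$ with probability $1-o(1)$. Hence $c_e:=D-\frac12\deg_{\mathcal T_0}(e)=o(n^d)$. Also, $\Omega(n^q)$ sets $J\supseteq e$ of size $q+r$ have all their $q$-subsets in $\mathcal T_0$.

The inclusion matrix between the $r$-subsets and the $q$-subsets of a $(q+r)$-set is invertible [11]. So for each such $J$ there is a function $\psi_{e,J}=O(1)$, supported on the blocks inside $J$, whose sum over the blocks containing an edge $e'$ is $1$ if $e'=e$ and $0$ otherwise. For $T\in\mathcal T_0$, put
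$$\psi(T)=\tfrac12+\sum_{e\in G}c_e\operatorname{avg}_J\psi_{e,J}(T).$$
Only $O(n^r)$ pairs $(e,J)$ affect a given $T$, so $\psi(T)=\frac12+o(1)$. The values of $\psi$ sum to $D$ at every edge of $G$. By sampling with these probabilities and using Chernoff's bound, we can fix $\mathcal T\subseteq\mathcal T_0$ in which every edge of $G$ has degree $(1\pm n^{-1/3})D$.

### 4.3. The main process

Put
$$\Lambda=3Kg\lambda+1,\qquad m=n^{2q},\qquad\zeta=n^{-\beta},\qquad t^*=\lceil(1-\zeta)m\rceil.$$
By (1), $\Lambda=O(g^22^{-g}\log n)=o(\log n)$. This is the estimate that determines our bound on $g$. For $0\le t\le t^*$, define
$$p_t=1-\frac tm,\quad y_t=e^{-\Lambda t/m},\quad a_t=p_t^Qy_t,\quad\theta_t=\frac1{mp_t},\quad\sigma_t=\frac1{(1+\zeta)mDa_t}.$$
Then $y_t\ge n^{-o(1)}$ and $a_t\ge n^{-Q\beta-o(1)}\ge n^{-1/20-o(1)}$.

Initially all edges of $G$ are *live*. The initially *open* blocks are those of $\mathcal T$, together with the non-forbidden blocks of $\mathcal R(e)$ for $e\in G$. All of these are proper. A block of $\mathcal T$ is *available* if it is open and all its edges are live. Let $\mathcal A_t$ be the set of available blocks at time $t$, and let $M_t$ be the set of blocks whose main items have been chosen.

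Distinct blocks $T,T^*$ *threaten* each other if they lie in a circuit $F$ such that $F\setminus\{T,T^*\}$ has a present witness. They do so *plainly* if the witness can be taken plain.

At each time $t<t^*$ we abort unless the following four conditions hold.

- **(G1)** Every live edge lies in $(1\pm\zeta)Da_t/p_t$ available blocks.
- **(G2)** Every open block is plainly threatened by at most $(\Lambda-1)Da_t$ available blocks, and is threatened by at most $Da_t$ other available blocks.
- **(G3)** For every block $T$ and edge $e$, at most $n^{d-1/2}$ blocks containing $e$ threaten $T$.
- **(G4)** For edge-disjoint $T,T'\notin M_t$, at most $n^{d-1/2}$ blocks plainly threaten both.

If they hold, we make at most one move, with the following probabilities.

- For each $T^*\in\mathcal A_t$, with probability $\sigma_t$, *choose* $T^*$. This means that we close all blocks that threaten it, add its main item, and kill its edges.
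- For each live edge $e$, *discard* (kill) it with probability $\theta_t-\sigma_t\deg_{\mathcal A_t}(e)$. By (G1), this lies in $[0,2\zeta\theta_t]$.
- For each open block $T$, close it with probability $\Lambda/m-\sigma_t\,|\{T^*\in\mathcal A_t:T^*\text{ threatens }T\}|$. By (G2), this is nonnegative.

These probabilities sum to $o(1)$. The chosen blocks form a packing, and no open block is ever forbidden, so the invariant is preserved.

In each step, every live edge dies with probability **exactly** $\theta_t$, and every open block closes with probability **exactly** $\Lambda/m$. Two distinct edges lie in at most $n^{d-1}$ common blocks. Together with (G3), this shows that two given edges die in the same step, or a given edge dies as a given block closes, with probability at most
$$\sigma_tn^{d-1/2}\le n^{-9/20+o(1)}/m. \tag{6}$$

Let $M$ be the final packing, and let $G^*=G\setminus\partial M$. If the process aborts, we instead put $G^*=\emptyset$, and $\mathcal A_t=\emptyset$ at all later times.

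**Lemma 7.** Condition on the earlier stages. Let $\mathcal F_1$ be a family of blocks, $\mathcal F_2$ a packing and $E$ a set of edges, of total size at most $h$. Then
$$\Pr[\mathcal F_1\subseteq M_t,\ \mathcal F_2\subseteq\mathcal A_t]\le(10/D)^{|\mathcal F_1|}(10a_t)^{|\mathcal F_2|}, \tag{7}$$
$$\Pr[\mathcal F_1\subseteq M,\ E\subseteq G^*]\le(10/D)^{|\mathcal F_1|}(30\zeta)^{|E|}. \tag{8}$$

*Proof.* In either event, we may assume that the listed blocks are distinct, edge-disjoint members of $\mathcal T$ that contain no listed edge. Otherwise the probability is zero.

Prescribe the step at which each block of $\mathcal F_1$ is chosen. For each edge of $E$, prescribe either the step at which it is discarded, or that it survives until $t^*$. Each listed object must then remain available or live until a deadline $\tau$. For blocks of $\mathcal F_2$, the deadline is $t$.

Consider a step $u$ with no prescribed move, at which $k$ listed blocks and $l$ listed edges are pending. Each of their $Qk+l$ edges dies with probability $\theta_u$. By (G2), each of the blocks closes, through its own closing move or a plain threat, with probability at least $(\Lambda-1)/m$. By (6) and (G4), the pairwise intersections of these $O(h)$ events have total probability at most $1/m$. By Bonferroni's inequality, all pending objects survive the step with conditional probability at most
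$$\exp\big(-(Qk+l)\theta_u-k\Lambda/m+2(k+l)/m\big).$$

Multiply these bounds over the steps. We have $\sum_{u<\tau}\theta_u=\log(1/p_\tau)+o(1)$, and omitting the at most $h$ prescribed steps costs a factor $1+o(1)$ per object. So a block with deadline $\tau$ contributes at most $(e^2+o(1))a_\tau\le10a_\tau$, and an edge contributes at most $10p_\tau$.

A prescribed choice has probability $\sigma_\tau$, and a prescribed discard has probability at most $2\zeta\theta_\tau$. It remains to sum over the prescriptions, using
$$\sum_\tau10a_\tau\sigma_\tau\le10/D,\qquad10p_{t^*}+\sum_\tau20\zeta p_\tau\theta_\tau\le30\zeta.\qquad∎$$

**Lemma 8.** Very likely the main process does not abort, and at its end at least $2n^{d-Q\alpha}$ blocks of $\mathcal R(e)$ are open for every $e\in G$.

*Proof.* Fix $t$. By (7) and the spreadness of the placements, $\mathcal I$ is spread, and Lemma 6(b) applies with $\mathcal A=\mathcal A_t$ and $a=10a_t$. We show that if the process reaches time $t$, then very likely each condition holds at that time.

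*Condition (G2).* Fix a proper block $T$ and put $U=T$. Use the patterns $(V(F),F\setminus\{T,T^*\},\omega)$, where $F$ is a circuit containing $T$, and $T^*\in F-T$ is the marked block. They satisfy
$$\operatorname{ex}(H)=d+\delta(F)-\delta(H+T),$$
so (C1) allows $c=d$. Add the main item of $T^*$ to $\omega$ and apply Lemma 5(b). This shows that the plain patterns have total weight at most $g\lambda n^d$, and that those using a placement have total weight $\lesssim n^{d-\alpha}$. Lemma 6(b) bounds the two counts by
$$20a_tg\lambda n^d+n^{d-1+o(1)}\le(\Lambda-1)Da_t\qquad\text{and}\qquad a_tn^{d-\alpha+o(1)}+n^{d-1+o(1)}\le Da_t.$$

*Condition (G3).* If $e\subseteq T$, there are no such blocks. Otherwise use the same patterns with $T^*\supseteq e$ and $U=T\cup e$. Now also $\operatorname{ex}(\emptyset)\le d-1$, so Lemma 6(a) gives the bound $n^{d-1+o(1)}$.

*Condition (G4).* A common plain threat $T^*$ gives circuits $F\supseteq\{T,T^*\}$ and $F'\supseteq\{T',T^*\}$ whose other blocks lie in $M_t$. In particular $T'\notin F$ and $T\notin F'$. Take
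$$U=T\cup T',\qquad W=V(F\cup F'),\qquad P=(F\cup F')\setminus\{T,T',T^*\},$$
with the plain witness. For $H\subseteq P$, put $J=(H\cap F)+T$ and $J'=F'\cap(F\cup H\cup\{T'\})$. Counting first in $F$ and then in the rest of $F'$ gives
$$\operatorname{ex}(H)\le d+\big(\delta(F)-\delta(J)\big)+\big(\delta(F')-\delta(J')\big).$$
Both brackets are nonpositive. In fact $\operatorname{ex}(H)\le d-1$ in every case:

- If $H\ne\emptyset$, we may assume by symmetry that $H$ meets $F$. Then $2\le|J|<|F|$, and (C1) applies.
- If $H=\emptyset$ and $J'\ne F'$, then (C1) applies to $J'$, which contains $T'$ and $T^*$.
- If $H=\emptyset$ and $J'=F'$, then $F'-T'\subseteq F$. By (C2), some point of $T'\setminus T$ lies in $V(F)$. The displayed bound counts this root point, so it can be lowered by one.

Lemma 6(a) again gives the bound $n^{d-1+o(1)}$.

*Condition (G1) and the reserves.* Fix $e\in G$. We treat two counts $N_t$ together:

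- the number of open blocks of $\mathcal T$ that contain $e$ and whose edges other than $e$ are live, with $f_t=p_t^{Q-1}y_t$;
- the number of open blocks of $\mathcal R(e)$, with $f_t=y_t$.

Both are defined whether or not $e$ is live. In both cases $N_0\ge n^{d-1/60}$ and $f_t\ge n^{-1/20}$. Let $\xi_t=N_t/(N_0f_t)\le n^{1/20}$, frozen if the process aborts.

By the exact rates and (6), each counted block is lost in step $t$ with probability
$$1-f_{t+1}/f_t\pm n^{-9/20+o(1)}/m.$$
So the absolute conditional drifts of $\xi_t$ sum to at most $n^{-2/5+o(1)}$.

By (G3), one move changes $N_t$ by at most $n^{d-1/2}+Qn^{d-1}$. Hence $|\xi_{t+1}-\xi_t|\le n^{-2/5}$. The conditional expectation of $|\xi_{t+1}-\xi_t|$ is $O(n^{1/20}(\theta_t+\Lambda/m))$. The conditional variances therefore sum to $O(n^{-2/5+1/20}\log n)\le n^{-1/3}$.

Freedman's inequality [8] states that a martingale with increments bounded by $R$, and with conditional variances summing to at most $v$, deviates by $z$ at some time with probability at most $2\exp(-z^2/(2v+2Rz))$. We apply it to $\xi_t$ minus its drift, with $z=\zeta/3$. Since $\zeta\ge n^{-1/60}$, very likely $\xi_t=1\pm\zeta/2$ throughout.

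For the first count this gives (G1). For the second it gives $N_{t^*}\ge n^{d-(Q-1)\alpha-o(1)}\ge2n^{d-Q\alpha}$. ∎

### 4.4. Covering the leftover edges

For each $e\in G^*$ in turn, consider the blocks of $\mathcal R(e)$ that are not forbidden and share no edge with a block chosen earlier in this stage. Abort if there are fewer than $n^{d-Q\alpha}$. Otherwise choose one uniformly and add its cover item. Let $M'$ be the resulting packing.

A block of $\mathcal R(e)$ determines $e$, which is its only edge outside $X$. Also,
$$30\zeta n^{Q\alpha-d}=30n^{-d-3Q\alpha}\le n^{-d-2Q\alpha}.$$
So (8) shows that $\mathcal I$ is still spread.

Fix an edge $e$. An open block can be forbidden only through a witness that uses a cover item. Apply (5) with $U=e$ and $P_0$ a single block containing $e$. By Lemmas 5(b) and 6(a), very likely at most $n^{d-2Q\alpha+o(1)}$ blocks containing $e$ are forbidden in this way.

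An $(r-1)$-set lies in at most $n^{d+1}$ blocks. By spreadness, the number of these in $M'$ has $s$-th moment at most $(n^{1-2Q\alpha}+s)^s$. So very likely $\Delta(\partial M')=O(n^{1-2Q\alpha})$. In that case only $O(n^{d-2Q\alpha})$ blocks containing $e$ have another edge in $\partial M'$.

Both losses are $o(n^{d-Q\alpha})$. By Lemma 8, very likely this stage does not abort.

### 4.5. Absorbing and counting

Let $X'=X\setminus\partial M'$. The complete $r$-graph is the disjoint union of $X'$, $A$, $\partial M$, $\partial M'$ and the sets $\phi_S(\partial B_0)$ for $S\in\mathcal H$. Each of these other than $X'$ is the edge set of a packing. For $A$, this is Theorem 4 applied to the empty subgraph of $X$. As $n$ is admissible, $X'$ is divisible.

Let $\mathcal H'\subseteq\mathcal H$ be a packing with edge set $X'\cup A$. Then
$$M\ \cup\ M'\ \cup\bigcup_{S\in\mathcal H'}\phi_S(B_1)\ \cup\bigcup_{S\in\mathcal H\setminus\mathcal H'}\phi_S(B_0)$$
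is a Steiner system. Each of its subfamilies has a present witness, so by the invariant it contains no circuit. Its girth is therefore greater than $g$.

To count the systems, put $N=\binom nr/Q$. Every block of the output outside $M$ contains an edge of $Y'$, so $|M|=(1-o(1))N$. For a family $\mathcal F$ of any size,
$$\Pr[\mathcal F\subseteq M]\le\Big(\sum_t\sigma_t\Big)^{|\mathcal F|}\le n^{-(d-Q\beta-o(1))|\mathcal F|}.$$
Thus any given Steiner system is output with probability at most $2^Nn^{-(d-Q\beta-o(1))N}$. The construction succeeds with probability $1-o(1)$, and $\beta$ can be taken arbitrarily small without changing $g$. So there are at least $n^{(d-o(1))N}$ systems of girth greater than $g$. The matching upper bound is $\binom{n^q}N=n^{(d+o(1))N}$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $q=3$ and $r=2$, implied constants are absolute, and letters other than $n$, $\delta$, $\partial$ and $V(\cdot)$ are reused. Put $\ell=\lceil\log^{24}n\rceil$. We will reveal about half of a system, and show that this half strongly constrains the rest.

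A *derivation* from a set $x$ of points is a sequence $P$ of distinct triples, each having at least two points in the union of $x$ and the earlier triples. Thus $|x\cup V(P)|\le|x|+|P|$. A union of derivations is a derivation from the union of their starting sets.

**Lemma 9.** There is $k=O(L(n))$ with the following property. Let $\mathcal S$ be a Steiner triple system of girth greater than $4k+30$. Then there are $R\subseteq\mathcal S$, a set $E$ consisting of one pair from each triple of $\mathcal S\setminus R$, and a set $\mathcal X$ of $\Omega(n^3)$ ordered triples of distinct points, such that every $x=(x_1,x_2,x_3)\in\mathcal X$ satisfies the following.

(a) At least $n/300$ points $y$ have $x_1y,x_2y,x_3y\in E$.

(b) There is a set $W(x)$ of $10\ell$ points, each lying in a derivation from $x$ that consists of at most $k$ triples of $R$. For every point $c$, at least $\ell$ points $w\in W(x)$ have $cw\in\partial R$.

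*Proof.* Put each triple in $R$ independently with probability $1/2$. From each other triple, put a uniformly random pair in $E$. The count in (a) has mean $n/216-O(1)$. It depends on $O(n)$ triples, each of which changes it by $O(1)$. By the bounded differences inequality, (a) very likely holds for all $x$. It therefore suffices to show that each $x$ that is not a triple of $\mathcal S$ satisfies (b) with probability $\Omega(1)$.

We use the following observation.

> If $P\subseteq\mathcal S$ is a derivation from $x$ with $|P|\le4k$, then the pairs in $x\cup V(P)$ that are not covered by $P$ have distinct third points, all outside $x\cup V(P)$.

Otherwise, adding one or two triples to $P$ would contradict the girth, or would show that $x$ is a triple.

Take a derivation $P_0\subseteq\mathcal S$ from $x$ with 20 triples and 23 points. Choose 100 of the 193 pairs of $V(P_0)$ that it leaves uncovered, and let $N_1$ be the set of their third points. Let $N_{i+1}$ be the set of third points of all pairs in $N_i$.

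Put $m_i=10^{1+2^{i-1}}$, so that $m_1=100$ and $m_{i+1}=m_i^2/10$. Let $t$ be least with $m_t\ge10\ell$. Then $2^t=\Theta(\log\log n)$. Since $|N_j|\le100^{2^j}$, the ancestors of a point in $N_1\cup\dots\cup N_t$ form, with $P_0$, a derivation of length at most
$$k:=20+\sum_{j=1}^t\min\{2^{t-j},100^{2^j}\}=O(2^t/t)=O(L(n)).$$
For this estimate, split the sum where $2^j$ passes $t/20$.

By induction, the sets $V(P_0),N_1,\dots,N_t$ are disjoint, and each point of $N_{i+1}$ arises from a unique pair. Indeed, no triple constructed up to level $i$ covers a pair in $N_i$. So we can apply the observation to the union of the derivations of at most four points.

Let $N_i'$ be the set of points of $N_i$ whose derivations lie in $R$. With probability $2^{-120}$ we have $N_1'=N_1$. Given the earlier levels, $|N_{i+1}'|$ is binomial with parameters $\binom{|N_i'|}2$ and $1/2$. By Chernoff's bound, if $|N_i'|\ge m_i$, then $|N_{i+1}'|\ge m_{i+1}$ except with probability at most $e^{-m_i}$. So with probability $\Omega(1)$ we can take $W(x)$ to be the first $10\ell$ points of $N_t'$.

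Condition on which of the constructed triples lie in $R$. Each $w\in W(x)$ lies in just one constructed triple, and that triple is in $R$. For any point $c$, at least $4\ell$ triples of $\mathcal S$ join $c$ to $W(x)$. Each of them is either known to be in $R$, or is still decided by an independent fair coin. So very likely, for every $c$, at least $\ell$ of them are in $R$. ∎

The existence of $\mathcal X$ and the sets $W(x)$ depends only on $(R,E)$. Fix a pair $(R,E)$ that arises in Lemma 9, and fix such sets. For each $x\in\mathcal X$ and each point $c$, fix a set $\Gamma(x,c)$ of $\ell$ points $z$ such that $\{c,w,z\}\in R$ for some $w\in W(x)$.

Call a colouring $\chi:E\to[n]$ *valid* if the sets $e\cup\{\chi(e)\}$ are distinct triples that complete $R$ to a Steiner triple system of girth greater than $4k+30$. We regard $\chi$ as a subset of $E\times[n]$.

A *frame* is a tuple $(x_1,x_2,x_3,y_1,\dots,y_4)$ of distinct points with $x\in\mathcal X$ and all $x_iy_j\in E$. By (a) there are $\Omega(n^7)$ frames, so $|E|=\Theta(n^2)$. A *coloured frame* also assigns a colour $c_{ij}\in[n]$ to each pair $x_iy_j$. It has $\ell$ *signatures* in $[n]^{12}$, obtained from $(c_{ij})$ by replacing $c_{11}$ with a point of $\Gamma(x,c_{11})$.

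A *clash* is the 24-element subset of $E\times[n]$ formed by two coloured frames that share a signature and have disjoint sets of frame points.

**A valid colouring contains no clash.** Suppose that it does. Use primes for the second frame, and let $\{c_{11},w,z\}$ and $\{c_{11}',w',z\}$ be the triples of $R$ that give the common signature. Take the derivations of $w$ and $w'$, the twelve triples of the first frame, and these two triples. Together they form a derivation from the 14 frame points.

The twelve triples of the second frame are not in this derivation. All their points are frame points or appear in it. Adding them gives a family of between 24 and $2k+26$ triples with $\delta\le14-12=2$, which contradicts the girth.

We use the container lemma of Balogh, Morris and Samotij [1, Proposition 3.1]. Here $\Delta_i$ is the maximum number of hyperedges that contain $i$ given vertices.

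> For all $u\in\mathbb N$ and $B>0$ there is $\varepsilon>0$ with the following property. Let $0<p<1$, and let $\mathcal G$ be a nonempty $u$-uniform hypergraph on $v$ vertices with $\Delta_i(\mathcal G)\le Bp^{i-1}e(\mathcal G)/v$ for $1\le i\le u$. Then there is a function $f$ such that every independent set $I$ has a subset $T$ with $|T|\le upv$, $I\subseteq T\cup f(T)$ and $|f(T)|\le(1-\varepsilon)v$.

**Lemma 10.** There is an absolute constant $\eta\in(0,1)$ with the following property. Give each $e\in E$ a list of $D$ colours, where $n^{0.99}\le D\le n$, and let $\mathcal V\subseteq E\times[n]$ be the set of permitted assignments. Then there are $e^{o(n^2)}$ subsets of $\mathcal V$, each of size at most $(1-\eta)|\mathcal V|$, such that every valid colouring contained in $\mathcal V$ is contained in one of them.

*Proof.* There are $\Omega(n^7D^{12})$ coloured frames in $\mathcal V$, and each element of $\mathcal V$ lies in $O(n^5D^{11})$ of them. So for a small constant $\varepsilon'>0$, after deleting any $\varepsilon'|\mathcal V|$ elements, $N=\Omega(n^7D^{12})$ coloured frames remain.

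Two coloured frames share at most $\ell$ signatures. By Cauchy–Schwarz, the number of ordered pairs of remaining frames that share a signature is at least
$$\frac1\ell\cdot\frac{(\ell N)^2}{n^{12}}=\Omega(\ell n^2D^{24}).$$
In such a pair, once $x$ and $x'$ are given, each of $c_{11},c_{11}'$ determines the other up to $O(\ell^2)$ choices. So only $O(\ell^2n^{25})=o(n^2D^{24})$ of these pairs share a frame point. Each clash arises from $O(1)$ pairs. Hence at least $2e_0$ clashes remain, for some $e_0=\Theta(\ell n^2D^{24})$ that does not depend on the deleted set.

Build a hypergraph $\mathcal G$ on $\mathcal V$ by adding $e_0$ distinct clashes one at a time. At each step, avoid the elements whose current degree is at least $24e_0/(\varepsilon'|\mathcal V|)$. There are at most $\varepsilon'|\mathcal V|$ such elements, so this is possible. We obtain
$$e(\mathcal G)/|\mathcal V|=\Theta(\ell D^{23}),\qquad\Delta_1(\mathcal G)=O(\ell D^{23}).$$

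Now fix $i$ elements of $\mathcal V$, where $2\le i\le23$. In $O(1)$ ways, assign them positions and orientations in the two frames. Let $I$ and $I'$ be the resulting edge sets in $K_{3,4}$, spanning $v(I)$ and $v(I')$ vertices. Then
$$v(I)+v(I')\ge|I\cap I'|+3.$$
If $I\cap I'=\emptyset$, this holds because $i\ge2$. Otherwise it holds because a nonempty proper edge set of $K_{3,4}$ that spans $v$ vertices has at most $2v-3$ edges. The number of clashes that extend the given elements is therefore
$$O\big(\ell^2n^{14-v(I)-v(I')}\,n^{12-|I\cup I'|}\big)=O(\ell^2n^{23-i})\le D^{24-i}.$$

Also $\Delta_{24}(\mathcal G)=1$. So the container lemma applies with $u=24$, $B=O(1)$ and $p=\ell^{-1/23}/D$. Valid colourings contained in $\mathcal V$ are independent in $\mathcal G$. The sets $T\cup f(T)$ have size at most $(1-\varepsilon/2)|\mathcal V|$, and their number is at most $\exp(O(n^2\ell^{-1/23}\log n))=e^{o(n^2)}$. ∎

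*Proof of Theorem 2.* Let $\Phi(D)$ be the maximum number of valid colourings from lists of size at most $D$. Put $M=\lceil2/\eta\rceil$, and let $D\in[n^{0.99},n]$ be a power of $M$. Enlarge the lists to size $D$ and apply Lemma 10.

If one of the resulting sets allows $D_e$ colours at $e$, split these into $\lceil MD_e/D\rceil$ lists of size at most $D/M$. By the AM–GM inequality, the number of ways to pick one of these lists at every $e$ is at most
$$\big((1-\eta)M+1\big)^{|E|}\le\big((1-\eta/2)M\big)^{|E|}.$$
Hence
$$\Phi(D)\le e^{o(n^2)}\big((1-\eta/2)M\big)^{|E|}\,\Phi(D/M).$$

Let $D_0$ be the largest power of $M$ that is at most $n$. Starting from $D_0$, iterate this inequality $\Theta(\log n)$ times, and finish with $\Phi(D)\le D^{|E|}$. Since $|E|=\Theta(n^2)$, the total number of valid colourings is at most
$$M^{|E|}\Phi(D_0)\le n^{|E|-\Omega(n^2)}.$$

By Lemma 9, every system of girth greater than $4k+30$ is determined by some pair $(R,E)$ and a valid colouring, where $|R|+|E|=\binom n2/3$. The number of pairs $(R,E)$ with $|R|=j$ is at most $2^{n^2}\binom{n^3}j\le e^{O(n^2)}n^j$. Summing over $j$ gives at most $n^{n^2/6-\Omega(n^2)}$ systems. Since $4k+30=O(L(n))$, the theorem follows. ∎
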